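\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iso}{\stackrel{_\sim}{\rightarrow}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cv}{{\mathcal V}}
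\newcommand{\cw}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Acyclic Calabi-Yau categories without enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller and Reiten characterized the cluster categories of acyclic quivers among the algebraic $2$-Calabi-Yau triangulated categories. We study their theorem for arbitrary triangulated categories over an algebraically closed field. We show that a $2$-Calabi-Yau category with a cluster tilting object whose quiver $Q$ is acyclic is always equivalent to the cluster category of $Q$, compatibly with the suspension and with all triangles coming from the derived category. If $Q$ is wild, the equivalence is a triangle equivalence, so that the category is automatically algebraic. This last assertion is false in general: in characteristic $2$, the cluster category of each extended Dynkin quiver carries a non algebraic triangulation. The positive results extend to higher cluster categories.
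\end{abstract}

\maketitle

\section{Introduction}

The cluster category $\cc_Q$ of a finite quiver $Q$ without oriented cycles was defined in \cite{BMRRT} as an orbit category of the derived category of $Q$. It is triangulated \cite{Keller05} and $2$-Calabi-Yau, and it contains a cluster tilting object with quiver $Q$. Keller and Reiten \cite{KR08} proved that these properties characterize it among the {\em algebraic} triangulated categories, that is, the stable categories of Frobenius categories.

Their theorem has been extended in several directions. Keller-Murfet-Van den Bergh \cite{KMV} and Hanihara \cite{Hanihara} recognized orbit categories by roots of the Auslander-Reiten translation. Uniqueness of enhancements was proved in \cite{Hanihara} and \cite{HI}. Keller-Liu \cite{KL} and Tomonaga \cite{Tomonaga} treated quivers with potential. All these results start from an enhancement. Without one, it is known that the quotient by a cluster tilting object is a module category \cite{KR07}, and Amiot \cite{Amiot} has determined the underlying linear category of most triangulated categories with finitely many indecomposables.

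It is natural to ask whether the axioms of a triangulated category suffice. For derived categories of hereditary categories, Hubery \cite{Hubery} has shown that they do. On the other hand, there are triangulated categories without enhancement \cite{MSS}, even over a field \cite{RV}, and even with finitely many indecomposables \cite{DM1} \cite{HL}.

In this paper, we show that the answer depends on the quiver. Let $\cc$ be any $2$-Calabi-Yau triangulated category over an algebraically closed field, with a cluster tilting object whose quiver $Q$ has no oriented cycles. We construct an equivalence $\cc_Q\to\cc$ which commutes with the suspension and whose composition with the projection from the derived category is a triangle functor. If $Q$ is wild, we prove that it is a triangle equivalence. Thus, for every connected quiver which is neither Dynkin nor extended Dynkin, the word `algebraic' can be removed from the theorem of Keller and Reiten. It cannot be removed altogether: we give a counterexample for each extended Dynkin quiver in characteristic $2$.

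There are two difficulties. The first one is to construct a functor without functorial cones. We show that the obstructions lie in Hochschild cohomology groups of the category of regular modules and that these vanish. We then pass to the orbit category following the plan of Van den Bergh's appendix to \cite{KR08}. The second one is to compare two triangulations of the same category. Here we use Heller's parametrization \cite{Heller} and the recent analysis of the octahedral axiom in \cite{CILLSZ}, \cite{HL} and \cite{DM2}. In the wild case, both steps rest on the construction of covers of a module whose terms lie in a small part of the category of regular modules. The counterexample comes from the additivity of traces of $p$-th powers in characteristic $p$, which is familiar from the theory of symmetric algebras, cf.~\cite{Kuelshammer}.

\section{The main theorem and an application}

\subsection{Statement}\label{ss:statement}
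Let $k$ be an algebraically closed field and $D=\Hom_k(?,k)$. Categories and functors are $k$-linear. As in \cite{KR08}, this includes the Frobenius categories in the definition of `algebraic'. Let $\cc$ be a triangulated category with suspension $S$, finite-dimensional morphism spaces and split idempotents. We assume that $\cc$ is $2$-Calabi-Yau: there are bifunctorial isomorphisms
\[
D\cc(X,Y)\iso\cc(Y,S^2X).
\]
Let $T$ be a basic cluster tilting object, so that $\add T$ consists of the objects $X$ with $\cc(T,SX)=0$. Suppose that the quiver $Q$ of $H=\End(T)$ has no oriented cycles. Then $H$ has finite global dimension. It is also Gorenstein of dimension at most $1$ by \cite[2.1]{KR07}. Hence it is hereditary and $H\cong kQ$.

Let $\cd=\cd^b(\mod H)$, let $\nu$ be its Serre functor and put $F=\nu^{-1}S^2$. The cluster category $\cc_Q=\cd/F$ has the same objects as $\cd$ and the morphism spaces $\bigoplus_{n\in\Z}\cd(X,F^nY)$. By \cite{Keller05}, it is an algebraic triangulated category and the projection $\pi:\cd\to\cc_Q$ is a triangle functor. We call $Q$ {\em wild} if none of its connected components is Dynkin or extended Dynkin.

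\begin{theorem}
\begin{itemize}
\item[a)] There are an equivalence $G:\cc_Q\to\cc$ and an isomorphism $GS\iso SG$ such that $G\pi$ is a triangle functor taking $H$ to $T$.
\item[b)] If $Q$ is wild, then $G$ is a triangle equivalence. In particular, $\cc$ is algebraic.
\item[c)] If $Q$ is extended Dynkin and $k$ has characteristic $2$, then $(\cc_Q,S)$ admits a triangulation which is not algebraic. The resulting triangulated category satisfies the above hypotheses but is not triangle equivalent to any cluster category.
\end{itemize}
\end{theorem}

We do not decide whether $G$ is a triangle equivalence for Dynkin quivers, or for extended Dynkin quivers in characteristic different from $2$. Nor do we treat the perfect fields and infinite cluster tilting subcategories which are also allowed in \cite{KR08}.

\subsection{Application: Uniqueness of triangulations}
The hypotheses of section~\ref{ss:statement} only involve the category $\cc$ and the functor $S$. So part b) has the following consequence.

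\begin{corollary}
If $Q$ is wild, any two triangulations of $(\cc_Q,S)$ yield equivalent triangulated categories.
\end{corollary}

For example, let $k$ have characteristic $0$ and let $R$ be the ring of invariants of $k[[x,y,z]]$ under the scalar action of the third roots of unity. By \cite[2.2]{KR08}, the stable category of maximal Cohen-Macaulay $R$-modules is the cluster category of the quiver with two vertices and three parallel arrows. It is therefore the only triangulated category as in section~\ref{ss:statement} with this quiver.

\section{Proofs}

\subsection{Plan of the proof}
In sections~\ref{ss:sequence} to \ref{ss:hochschild}, we prove a vanishing theorem for $\mod H$. We use it in sections~\ref{ss:lifting} and \ref{ss:equivalence} to construct $G$. After this, we have two triangulations of $(\cc_Q,S)$. Their difference is measured by a natural transformation $\eta$, described in section~\ref{ss:heller}. We show in section~\ref{ss:parta} that $\eta$ vanishes on the triangles coming from $\cd$, and in sections~\ref{ss:heart} to \ref{ss:partb} that $\eta=0$ if $Q$ is wild. In sections~\ref{ss:exotic} and \ref{ss:partc}, we construct the $\eta$ which proves c).

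We write $\tau$ for the Auslander-Reiten translation and $\cR$ for the category of regular $H$-modules. Recall that $\tau$ is left exact on $\mod H$, that it induces an autoequivalence of $\cR$ and that $\Ext^1(X,Y)=D\Hom(Y,\tau X)$.

\subsection{A sequence of regular modules}\label{ss:sequence}
In this section and the next, $Q$ is connected and wild. By Kerner \cite{Kerner} and Baer \cite{Baer}, for non zero regular modules $X$ and $Y$, we have
\begin{equation}\label{eq:BK}
\Hom(\tau^nX,Y)=0\quad\text{and}\quad\Hom(X,\tau^nY)\neq0\quad\text{for all }n\gg0.
\end{equation}
For a module $E$, let $\cF(E)$ be the closure of $E$ under submodules and extensions. A module lies in $\cF(E)$ iff each of its non zero submodules has a non zero morphism to $E$. Fix an integer $r\geq1$. We will take $r=3$ except in section~\ref{s:higher}.

\begin{lemma}
There are sincere regular modules $E_i$, $i\in\Z$, with $E_{i+r}=\tau E_i$ such that
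\begin{itemize}
\item[a)] $\Hom(E_i,E_j)=0$ for $j<i$;
\item[b)] $\Ext^1(E_i,U)\neq0$ for $j\leq i$ and each non zero submodule $U$ of $E_j$;
\item[c)] each preprojective module lies in all the $\cF(E_i)$, and each regular module lies in $\cF(E_i)$ for $i\gg0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\langle\,,\rangle$ be the Euler form, $(\,,)$ its symmetrization and $\Phi$ the Coxeter transformation. By \cite[Theorem 4.3]{KacBook}, there is a sincere dimension vector $\alpha$ with $(\alpha,\beta)<0$ for all dimension vectors $\beta\neq0$. Since $\Phi$ is an element of infinite order of the Weyl group, we have $\Phi^n\alpha\geq\alpha$ and $\Phi^n\alpha\neq\alpha$ for all $n\neq0$, cf.~\cite[3.12]{KacBook}. As a non isotropic vector in the fundamental region, $\alpha$ is a Schur root \cite{Kac}. By \cite[Theorem 6.1]{Schofield}, a general module of dimension vector $\alpha$ is therefore stable, in the sense that $\langle\beta,\alpha\rangle>\langle\alpha,\beta\rangle$ for the dimension vector $\beta$ of each proper non zero submodule. Since $\langle\alpha,\alpha\rangle<0$, there are infinitely many stable modules, and they are regular. Choose pairwise non isomorphic ones $E_0,\ldots,E_{r-1}$. They have endomorphism ring $k$, and there are no non zero morphisms between distinct ones.

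Define the other $E_i$ by $E_{i+r}=\tau E_i$. They are all sincere. Hence
\begin{equation}\label{eq:sincere}
\Hom(P,E_i)\neq0\neq\Hom(E_i,I)
\end{equation}
for all non zero preprojective $P$ and preinjective $I$.

We claim that $E_j\in\cF(E_i)$ whenever $\lfloor j/r\rfloor<\lfloor i/r\rfloor$. By transitivity, it suffices to show that $\tau^nE_b\in\cF(\tau^{n+1}E_a)$ for $0\leq a,b<r$ and $n\in\Z$. If $U\subset E_b$ has dimension vector $\beta\neq0$, then $2\langle\alpha,\beta\rangle\leq(\alpha,\beta)<0$. So $\Hom(U,\tau E_a)=D\Ext^1(E_a,U)$ is non zero. This is the case $n=0$, and the case $n>0$ follows because $\tau$ is left exact. Let $n<0$ and $0\neq U\subset\tau^nE_b$. If $U$ has a preprojective summand, we use \eqref{eq:sincere}. Otherwise $U$ is regular and we apply the case $n=0$ to $\tau^{-n}U\subset E_b$. This proves the claim, which implies b).

For a), we may assume that $0\leq j<r\leq i$. The image of a non zero morphism $f:E_i\to E_j$ has a non zero morphism to $E_i$, by the claim. Since $\End(E_i)=k$, the morphism $f$ is injective. Then $\Phi^n\alpha\leq\alpha$ for some $n>0$, a contradiction.

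The first part of c) follows from \eqref{eq:sincere}. If $U$ is a non zero submodule of a regular module $X$, then $\langle U,E_i\rangle>0$ for $i\gg0$, by \eqref{eq:BK} and \eqref{eq:sincere}. The submodules of $X$ have only finitely many dimension vectors, so $X\in\cF(E_i)$ for $i\gg0$.
\end{proof}

\subsection{Covers}\label{ss:covers}
For $i\leq p$, let $\cw_{i,p}$ be the category of the modules $X\in\cF(E_p)$ such that $\Hom(X,E_j)=0$ for all $j<i$. These modules are regular. Each finite set of regular modules lies in some $\cw_{i,p}$.

\begin{lemma}
Let $i\leq p$ and let $Y$ be a module with $\Hom(Y,E_j)=0$ for all $j<i$. Each morphism $N_0\to Y$ with $N_0\in\cF(E_p)$ factors through the surjection of an exact sequence
\[
0\to K\to N\to Y\to0
\]
with $K$ and $N$ in $\cw_{i,p}$.
\end{lemma}

\begin{proof}
After adding a projective to $N_0$, we may assume that $N_0\to Y$ is surjective. Let $K_0$ be its kernel. Call $K'\supset K$ an {\em enlargement} of $K$ if $K'/K$ is an iterated extension of copies of $E_p$. For $j<p$, the restriction $\Hom(K',E_j)\to\Hom(K,E_j)$ is then injective. Choose an enlargement $K$ of $K_0$ for which $\sum_{p-r\leq j<p}\dim\Hom(K,E_j)$ is minimal.

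Suppose that $f:K\to E_j$ is non zero, where $p-r\leq j<p$. By minimality, $f$ extends uniquely to each enlargement of $K$. Choose an enlargement $K'$ on which the image $U$ of this extension is maximal. By lemma~\ref{ss:sequence} b) and because $H$ is hereditary, there is an extension $0\to K'\to K''\to E_p\to0$ whose pushout along $K'\to U$ does not split. But the extension of $f$ to $K''$ has image $U$ and so provides a splitting. This contradiction shows that $\Hom(K,E_j)=0$ for $p-r\leq j<p$. The same then holds for all $j<p$, since $E_{j-r}\in\cF(E_j)$.

Let $N$ be the pushout of $K\leftarrow K_0\to N_0$. It is an enlargement of $N_0$ and an extension of $Y$ by $K$. So $K$ and $N$ lie in $\cw_{i,p}$.
\end{proof}

\subsection{Vanishing of Hochschild homology}\label{ss:hochschild}
Now $Q$ is any finite quiver without oriented cycles. Consider the bimodule
\[
B(Y,X)=\Hom(Y,\tau^2X).
\]
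For a full subcategory $\ca$ of $\cR$, the groups $\HH_*(\ca,B)$ are computed by the Hochschild complex, whose terms are the sums of the spaces
\[
\ca(X_0,X_1)\otimes\cdots\otimes\ca(X_{n-1},X_n)\otimes B(X_n,X_0).
\]
We use two standard consequences of the bar resolution. First, the Hochschild homology of the tensor product of a right module $L$ and a left module $L'$ is $\Tor^\ca_*(L,L')$. Secondly, for a full subcategory $\ca'\subset\ca$, we have $\HH_*(\ca',B)=\HH_*(\ca,B')$, where $B'(?,X)$ is obtained from $B(?,X)$ by restriction to $\ca'$ followed by derived induction to $\ca$. There is a canonical morphism $B'\to B$.

\begin{proposition}
We have $\HH_n(\cR,B)=0$ for all $n\geq1$.
\end{proposition}

\begin{proof}
We may assume that $Q$ is connected. If it is Dynkin, then $\cR=0$.

Suppose that $Q$ is extended Dynkin. Let $\ca_l$ be the additive closure of the indecomposables of regular length at most $l$. We prove the vanishing for $\ca=\ca_l$ by induction, taking $\ca'=\ca_{l-1}$. For $X\in\ca$, let $tX$ be its largest submodule in $\ca'$. It represents the restriction of $\Hom(?,X)$ to $\ca'$. So $B'(Y,X)=\Hom(Y,t\tau^2X)$ is a subbimodule of $B$. Since the tubes are uniserial, $B/B'$ is the sum of the bimodules $L_{\tau^2X}\otimes L^X$, where $X$ runs through the indecomposables of regular length $l$, and $L_X$ and $L^X$ denote the simple right and left modules at $X$. The resolution
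\[
0\to\ca(?,t\tau^2X)\to\ca(?,\tau^2X)\to L_{\tau^2X}\to0
\]
and the equality $L^X(t\tau^2X)=0$ show that $\HH_n(\ca,B/B')=0$ for $n\geq1$. This completes the induction.

Suppose that $Q$ is wild. It suffices to treat the categories $\ca=\cw_{i,p}$. Let $i<p$ and $\ca'=\cw_{i+1,p}$. For $X\in\ca$, lemma~\ref{ss:covers} applies to $Y=\tau^2X$ and the indices $i+1\leq p$. It shows that the $\ca$-module $B(?,X)$ is a directed union of submodules having a projective resolution $\ca(?,K)\to\ca(?,N)$ with $K,N\in\ca'$. Hence $B'\to B$ is a quasi-isomorphism. We are thus reduced to $\ca=\cw_{p,p}$.

For $X,Y\in\cw_{p,p}$, we have $\Hom(\tau X,E_p)=0$ and so $\Ext^1(Y,\tau^2X)=D\Hom(\tau X,Y)=0$. The standard resolution of $Y$ yields an exact sequence of bimodules
\[
0\to B\to B^0\to B^1\to0,
\]
where $B^0$ and $B^1$ are sums of bimodules $DY_v\otimes(\tau^2X)_w$ for vertices $v,w$ of $Q$. We have $DY_v=\Hom(Y,I_v)$ with $I_v$ injective. By lemma~\ref{ss:covers}, the $\ca$-module $\Hom(?,I_v)$ is a directed union of submodules with resolutions $\ca(?,K)\to\ca(?,N)$, where $K\to N$ is injective. The maps $(\tau^2K)_w\to(\tau^2N)_w$ are injective as well. So $B^0$ and $B^1$ have no Hochschild homology in degrees $n\geq1$, and the same follows for $B$.
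\end{proof}

\subsection{Lifting the module category}\label{ss:lifting}
Let $M=\cc(T,?):\cc\to\mod H$. By \cite[2.1]{KR07}, each object of $\cc$ is the cone over a morphism of $\add T$, the functor $M$ is full and essentially surjective, and its kernel is the ideal $J$ of the morphisms factoring through $\add ST$. These facts do not use an enhancement.

Let $\cc_0$ be the full subcategory of the objects $X$ admitting a triangle
\[
T_1\to T_0\to X\xrightarrow{c}ST_1
\]
with $T_0,T_1\in\add T$ and $MT_1\to MT_0$ injective. A morphism between projective $H$-modules is the direct sum of an injection and a morphism $P\to0$. So each object of $\cc$ is the sum of an object of $\cc_0$ and an object of $\add ST$. In a triangle as above, each morphism from $X$ to $\add ST$ factors through $c$, and $c$ annihilates each morphism from $\add ST$ to $X$. Thus
\begin{equation}\label{eq:zero}
\text{each composition }ST'\to X\to ST''\text{ with }T',T''\in\add T\text{ vanishes.}
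\end{equation}
It follows that $\cc_0$ consists of the objects without non zero summands in $\add ST$ and that $J^2=0$ on $\cc_0$. Moreover, the map $u\mapsto S(u)c$ induces a bifunctorial isomorphism
\begin{equation}\label{eq:ext}
\Ext^1_H(MX,MY)\iso J(X,SY),\qquad X\in\cc_0,\ Y\in\cc.
\end{equation}

\begin{lemma}
There is a functor $s:\mod H\to\cc_0$ with an isomorphism $Ms\iso\mathrm{id}$. This pair is unique up to isomorphism.
\end{lemma}

\begin{proof}
The category $\cc_0$ is a square zero extension of $\mod H$ by the bimodule $J$. The obstruction to splitting it lies in $\HH^2(\mod H,J)$, and two splittings are conjugate if $\HH^1(\mod H,J)$ vanishes, cf.~\cite{Mitchell}.

For $X\in\cc_0$, the module $MSX$ is the kernel of $MS^2T_1\to MS^2T_0$. By the Calabi-Yau property, this map is $\nu MT_1\to\nu MT_0$. So $MSX\cong\tau MX$, functorially in $X$. If $Y\in\cc_0$ is indecomposable, then either $MS^{-1}Y=0$, or $S^{-1}Y\in\cc_0$ and $MS^{-1}Y\cong\tau^{-1}MY$. The first case occurs only if $MY$ is injective. By \eqref{eq:ext}, we obtain, for modules $X$ and $Y$,
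\[
J(X,Y)\cong\Ext^1(X,\tau^{-1}Y)\cong D\Hom(Y,\tau^2X),
\]
and this isomorphism is bifunctorial on $\cR$.

We may compute Hochschild cohomology on the indecomposables. A non zero factor of the cochain complex then gives non zero morphisms $X_0\to\cdots\to X_n\to\tau^2X_0$, so that all the $X_i$ lie on a cycle of $\mod H$. Preprojective and preinjective indecomposables do not lie on cycles. So all the $X_i$ are regular, and $\HH^n(\mod H,J)=D\HH_n(\cR,B)$. This vanishes for $n\geq1$ by proposition~\ref{ss:hochschild}.
\end{proof}

\subsection{Construction of the equivalence}\label{ss:equivalence}
Let $X$ and $Z$ be modules. A projective resolution of $Z$ yields a triangle $P_1\to P_0\to Z\xrightarrow{c}SP_1$ of $\cd$, which we call a {\em presentation triangle}, and a triangle $sP_1\to sP_0\to sZ\xrightarrow{c'}SsP_1$ of $\cc$. By \eqref{eq:ext}, the formula $\partial(S(u)c)=S(su)c'$ defines a bifunctorial isomorphism
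\[
\partial:\cd(Z,SX)\iso J(sZ,SsX),
\]
which does not depend on the choice of these triangles.

\begin{lemma}
If $X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}SX$ is a triangle of $\cd$ whose three terms are modules, then $(sf,sg,\partial h)$ is a triangle of $\cc$.
\end{lemma}

\begin{proof}
Write $h=S(u)c$ and form a triangle
\[
sX\xrightarrow{f'}Y'\xrightarrow{g'}sZ\xrightarrow{\partial h}SsX.
\]
The functor $M$ annihilates $c'$ and $S^{-1}c'$, so that $0\to X\to MY'\to Z\to0$ is exact. There is a morphism from the triangle containing $c'$ to this triangle with outer components $su$ and $1$. So this exact sequence is the pushout of the resolution of $Z$ along $u$. The same holds for the sequence $(f,g)$. Thus the two sequences are equivalent.

A morphism from $\add ST$ to $sZ$ factors through $sP_0\to sZ$, which lifts to $Y'$. So each morphism from $\add ST$ to $Y'$ factors through $sP_0\oplus sX$. By \eqref{eq:zero}, the object $Y'$ has no non zero summand in $\add ST$. We may therefore assume that $Y'=sY$ and that $f'-sf$ and $g'-sg$ lie in $J$.

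By \eqref{eq:ext} and because $H$ is hereditary, the sequence
\[
J(sZ,W)\to J(sY,W)\to J(sX,W)\to0
\]
is exact for each $W$. Taking $W=sY$, we see that we can achieve $f'=sf$ by an automorphism of $sY$ in $1+J$. Then $(g'-sg)\,sf=0$. Taking $W=sZ$, we find that $g'=(1+j)sg$ with $j\in J(sZ,sZ)$. Finally, $(\partial h)j=0$ by \eqref{eq:zero}. So our triangle is isomorphic to $(sf,sg,\partial h)$.
\end{proof}

Each object of $\cd$ is a sum of shifted modules. We extend $s$ and $\partial$ to a functor $G_0:\cd\to\cc$ commuting with $S$. For this, we only have to check that the compositions $S(\partial h')\,\partial h$ vanish. They do, because $(\partial h')\,su$ is a morphism of $J$ with source in $\add T$.

Let $G_1:\cd\to\cc$ be any functor commuting with $S$ which agrees with $s$ on the projectives and takes presentation triangles to triangles. Then $G_1$ maps $\mod H$ to $\cc_0$, and $MG_1$ is isomorphic to the identity on $\mod H$. By lemma~\ref{ss:lifting}, we may identify the restriction of $G_1$ with $s$. By the definition of $\partial$, we then have $G_1(h)=\partial h$ for all $h:Z\to SX$. Hence $G_1\cong G_0$, compatibly with $S$.

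This applies to $G_1=G_0F^{-1}=G_0S^{-2}\nu$. Indeed, $\add S^2T$ lies in $\cc_0$, and $M$ induces an equivalence from it to the category of injectives. So $s\nu P\cong S^2sP$, functorially in the projective $P$. Moreover, a morphism $\nu P_1\to\nu P_0$ between injectives is the direct sum of a surjection and a morphism $0\to I$. By the lemma, $G_0$ takes the triangle over it to a triangle.

We conclude that $G_0F\cong G_0$, compatibly with $S$. So $G_0$ induces a functor $G:\cc_Q\to\cc$ commuting with $S$. It is essentially surjective. It is bijective on the morphisms from $H$ to $H$ and to $SH$. Each object $Y$ of $\cc_Q$ is the sum of a module and a shifted projective \cite{BMRRT}. Using presentation triangles, we see that $G$ is bijective on $\cc_Q(H,Y)$ for all $Y$, hence on all $\cc_Q(S^nH,Y)$. By the five lemma, it is bijective on all $\cc_Q(X,Y)$. So $G$ is an equivalence.

\subsection{Comparing two triangulations}\label{ss:heller}
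From now on, we write $\cc$ for $\cc_Q$. Let $\ck$ be the homotopy category of the complexes $V$ over $\cc$ such that $\cc(U,V)$ is acyclic for all $U\in\cc$. We write $[1]$ for its shift and let $S$ act termwise. The category $\mod\cc$ is Frobenius and its projective-injectives are the representable functors. For a morphism $f$, let $I(f)$ be the image of $\cc(?,f)$. The functor $V\mapsto I(d^0_V)$ is an equivalence from $\ck$ to the stable category of $\mod\cc$. Explicitly, if $V$ and $V'$ have the differentials $f:X\to Y$ and $f':X'\to Y'$ in degree $0$, the map $u\mapsto u^1f$ is an isomorphism
\begin{equation}\label{eq:hom}
\ck(V,V')\iso\frac{\cc(Y,Y')f\cap f'\cc(X,X')}{f'\,\cc(Y,X')\,f}.
\end{equation}

A {\em periodic complex} is a complex $V$ with an isomorphism of complexes $\theta:SV\to V[3]$. It is determined by the sequence $V^0\to V^1\to V^2\to SV^0$. Its shift is periodic via $-\theta[1]$, and the cone over a periodic morphism is periodic. Heller's theorem \cite[16.4]{Heller} states that the classes of triangles in $(\cc,S)$ satisfying TR1, TR2 and TR3 are in bijection with the natural isomorphisms
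\[
\delta_V:SV\to V[3],\quad V\in\ck,\quad\text{such that }\delta_{V[1]}=-\delta_V[1].
\]
The triangles are given by the periodic complexes $V\in\ck$ for which $\theta$ represents $\delta_V$. We call these complexes {\em distinguished}. Each object of $\ck$ is isomorphic to one of them.

Let $\alpha$ be a natural transformation between functors of the form $S^a[b]$ on $\ck$. We call it {\em filtered} if, for each termwise split exact sequence $0\to U\to V\to W\to0$ of objects of $\ck$, some representative of $\alpha_V$ respects the subcomplex $U$ and induces representatives of $\alpha_U$ and $\alpha_W$. Sums, compositions and inverses of filtered transformations are filtered. The following lemma is a variant of the criteria of He-Le \cite[Theorem B]{HL} and D\'iaz Cabrera-Muro \cite{DM2}.

\begin{lemma}
The octahedral axiom holds iff $\delta$ is filtered.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.8]{Neeman91} and \cite[1.4.6]{Neeman01}, the axiom holds iff each commutative square extends to a morphism of triangles whose mapping cone is a triangle. Suppose that it holds. A termwise split sequence has the form $V\to\cone(u)\to U[1]$. Up to homotopy equivalence of such sequences, we may assume that $U$ and $V$ are distinguished and that $u$ is periodic with distinguished cone. Then the periodicity isomorphism of the cone is the required representative.

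Conversely, let $\delta$ be filtered and let $u:U\to V$ be a periodic morphism of distinguished complexes. We may assume that $\theta_U$ and $\theta_V$ are identities. Then $\delta_{\cone(u)}$ is represented by a triangular matrix with diagonal $(1,-1)$ and a further entry $h$. We can solve the equation $\sigma[3]+S\sigma=h$ recursively for a graded map $\sigma:U[1]\to V$ vanishing on $U^0$, $U^1$ and $U^2$. Changing $u$ by the homotopy $\sigma$ yields a morphism $u'$ with the same components in degrees $0$ and $1$, such that $\delta_{\cone(u')}$ is represented by the diagonal matrix $(1,-1)$. Since this matrix is a morphism of complexes, $u'$ is periodic. Its cone is distinguished.
\end{proof}

Let $\delta$ correspond to the canonical triangulation, to which the word `distinguished' will refer. By the lemma, the triangulations of $(\cc,S)$ correspond to the isomorphisms $(1+\eta)\delta$, where $\eta$ is a filtered endomorphism of the identity functor of $\ck$ which commutes with $[1]$ and for which $1+\eta$ is invertible.

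Given $\eta$, we call $V$ {\em good} if $\eta_V=0$. A canonical triangle belongs to the second triangulation iff its complex is good. In this case, we also call its three morphisms good. Since $\eta$ is filtered, we have the following property, which appears in \cite[section 4]{CILLSZ}:
\begin{equation}\label{eq:flash}
\begin{array}{l}
\text{if }U\xrightarrow{\iota}V\xrightarrow{p}W\to U[1]\text{ is a triangle of }\ck\text{ with }U\text{ and }W\text{ good,}\\
\text{then }\eta_V=\iota tp\text{ for some }t:W\to U.
\end{array}
\end{equation}

We will also need the Serre duality of $\ck$, cf.~\cite{Keller05}, in explicit form. The Calabi-Yau property of $\cc$ is given by linear forms $\lambda:\cc(X,S^2X)\to k$. For $\varphi:V\to S^2V[-1]$, put $\tr(\varphi)=\lambda(\varphi^1d^0)$. The dual of the right hand side of \eqref{eq:hom} is
\[
\{y\in\cc(Y',S^2X)\mid S^2(f)yf'=0\}\,/\,(\{y\mid S^2(f)y=0\}+\{y\mid yf'=0\}),
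\]
and $\psi\mapsto\psi^1$ identifies $\ck(V',S^2V[-1])$ with this space. Using $\delta$, we identify $S^2[-1]$ with $[5]$. We obtain perfect pairings
\[
\ck(V,V')\times\ck(V',V[5])\to k,\qquad(u,\psi)\mapsto\tr(\psi u)=\tr(u[5]\psi).
\]
Since $\delta$ is filtered, the formula for $\tr$ shows that it is {\em additive}: if a morphism of complexes $\varphi:V\to V[5]$ respects a termwise split exact sequence $U\to V\to W$, then $\tr(\varphi)=\tr(\varphi_U)+\tr(\varphi_W)$.

\subsection{End of the proof of a)}\label{ss:parta}
We transport the given triangulation to $\cc_Q$ along $G$ and let $\eta$ be the corresponding transformation. We have to show that the image under $\pi$ of each morphism of $\cd$ is good. By lemma~\ref{ss:equivalence}, this holds for the injections and surjections of $\mod H$ and for the extension classes $Z\to SX$. We follow Hubery's induction \cite{Hubery}. His key lemma uses a vanishing condition which fails in $\cc$. We replace it by the grading of the orbit category.

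\begin{lemma}
Let $f=(f',f''):X\to Y=Y'\oplus Y''$ be a morphism of $\cd$. Suppose that, for some $m_0$, the object $Y'$ is a sum of objects of the $S^m\mod H$ with $m\leq m_0$, and $Y''$ is such a sum with $m>m_0$. Let $w':W'\to X$ and $w'':W''\to X$ be the cocones of $f'$ and $f''$. If $f'$, $f''$, $f''w'$ and $f'w''$ are good, then so is $f$.
\end{lemma}

\begin{proof}
We have an exact sequence $0\to I(f''w')\to I(f)\to I(f')\to0$ in $\mod\cc$. Each morphism $I(f')\to I(f''w')$ extends to a morphism $Y'\to Y''$, since representable functors are injective. By \eqref{eq:flash}, the value of $\eta$ at $I(f)$ is represented in \eqref{eq:hom} by $yf$, for some $y\in\cc(Y',Y'')\subset\cc(Y,Y)$. By symmetry, it is also represented by $zf$ with $z\in\cc(Y'',Y')$. Thus $yf-zf$ lies in $f\,\cc(Y,X)f$, which is a graded subspace of $\bigoplus_n\cd(X,F^nY)$. Now $\cd(Y',F^nY'')=0$ for $n\geq1$ and $\cd(Y'',F^nY')=0$ for $n\leq0$. So $yf$ itself lies in this subspace.
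\end{proof}

The triangle over a morphism of modules $X\to Y$ with kernel $K$ and cokernel $C$ contains a morphism $Y\to C\oplus SK$. For the latter, two of the four morphisms of the lemma are surjections and two are extension classes. So all morphisms of modules are good.

Next let $X$ be a module and $Y$ arbitrary. After splitting off a trivial triangle, we have $Y=Y'\oplus Y''$ with $Y'\in\mod H$ and $Y''\in S\mod H$. Then $f'$ and $f'w''$ are morphisms of modules, $f''$ is an extension class, and $f''w'$ is the direct sum of an extension class and a morphism with target $0$. So $f$ is good. By rotation, each morphism whose target is a shifted module is good. The general case now follows from the lemma, by induction on the number of degrees in which $Y$ has homology. This proves a).

\subsection{A criterion for goodness}\label{ss:heart}
To prove b), we may assume that $Q$ is connected. Let $\ch\subset\cd$ be the additive closure of the regular modules, the preinjective modules and the $SP$ with $P$ preprojective. It is the heart of a split $t$-structure, hence a hereditary abelian category, and $\tau=S^{-1}\nu$ is an autoequivalence of $\ch$. We may take the objects of $\cc$ to be those of $\ch$. Then
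\begin{equation}\label{eq:split}
\cc(X,Y)=\ch(X,Y)\oplus\Ext^1_\ch(X,\tau^{-1}Y).
\end{equation}
We write $f=f_0+f_1$ accordingly. The second summands form an ideal of square zero, and $S$ induces $\tau$ on the quotient $\ch$. For $V\in\ck$, let $\overline V$ be its image under $f\mapsto f_0$.

The complex $\overline V$ is acyclic. Indeed, for $0\neq X\in\ch$ and $i\ll0$, we have $\ch(E_i,X)\neq0$ and $\Ext^1(E_i,X)=0$, by \eqref{eq:BK} and \eqref{eq:sincere}. So on any finite set of objects, the functor $\ch(E_i,?)$ agrees with $\cc(E_i,?)$, preserves short exact sequences and detects non zero objects once $i\ll0$.

\begin{lemma}
Let $V\in\ck$ and let $Z^i$ be the cycles of $\overline V$. If $\ch(Z^1,Z^0)$ and $\ch(Z^2,Z^1)$ vanish, then $V$ is good.
\end{lemma}

\begin{proof}
Let $f=d^0:X\to Y$ and let $fa$ represent $\eta_V$ in \eqref{eq:hom}. The morphism
\[
\tilde f=\begin{pmatrix}f_0&0\\f_1&f_0\\0&f_1\end{pmatrix}:X^2\to Y^3
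\]
comes from a morphism $X\oplus FX\to Y\oplus FY\oplus F^2Y$ of $\cd$. So it is good. The summation maps define a morphism from $\tilde f$ to $f$. By the naturality of $\eta$, we have $(fa,fa)\in f\,\cc(Y^3,X)\tilde f$. That is, there are $b,b',b''\in\cc(Y,X)$ with
\[
fa=f(bf_0+b'f_1)=f(b'f_0+b''f_1).
\]
Put $\sigma=b'-b$. Then $f_0\sigma_0f_0=0$, so that $\sigma_0$ maps $Z^1$ to $Z^0$. Hence it vanishes on $Z^1$. Thus $f_0\sigma_0$ is induced by a morphism $Z^2\to Z^1$ and vanishes as well. We obtain $fa=fbf+f_0\sigma_0f_1=fbf$, so that $\eta_V=0$.
\end{proof}

\subsection{Effaceable functors}\label{ss:effaceable}
The category $\mod\ch$ is abelian of global dimension at most $2$. For a complex $V$ over $\cc$ or $\ch$, let $\wh V$ be the associated complex of representable $\ch$-modules. A functor $B$ is {\em effaceable} if it is the cokernel of $\ch(?,Y)\to\ch(?,Z)$ for an exact sequence $0\to X\to Y\to Z\to0$ of $\ch$. These functors form a Serre subcategory of $\mod\ch$, cf.~\cite{Auslander}.

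Since $\ch$ is hereditary, \eqref{eq:split} shows that $B$, viewed as a $\cc$-module, is also the cokernel of $\cc(?,Y)\to\cc(?,Z)$. Let $R$ be the distinguished complex given by the exact sequence, shifted so that $Z$ is in degree $i$. It is good, and it is a complete projective resolution of $B$. So for $V\in\ck$, the space $\ck(V,R)$ is the homology of
\[
B(V^{i+1})\to B(V^i)\to B(V^{i-1}).
\]
The complex $\overline R$ is the sum of shifted translates of the given exact sequence.

Now let $B$ be a periodic complex of effaceable functors with zero differential. Let $R(B)$ be the sum of the three complexes thus associated with $B^0$, $B^1$ and $B^2$ in the degrees $0$, $1$ and $2$. It is good and distinguished. We have a surjective periodic quasi-isomorphism $q:\wh{R(B)}\to B$. For $V\in\ck$ and $m\in\Z$, it induces an isomorphism
\begin{equation}\label{eq:adj}
\ck(V,R(B)[m])\iso\bigoplus_{i=0}^2\ \big(\text{homology of }B^i(\overline V)\text{ at }B^i(V^{i-m})\big).
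\end{equation}

\begin{lemma}
Let $V$ be distinguished and $b:\wh V\to B$ a periodic morphism of complexes. Then there is a periodic morphism $p:V\to R(B)$ with distinguished cone such that $q\wh p=b$.
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, the components $b^0,b^1,b^2$ define a morphism of $\ck$. By the octahedral axiom, it has a periodic representative $p$ with distinguished cone. The difference $q\wh p-b$ is then the boundary of a periodic homotopy. Lift this homotopy along $q$ in three consecutive degrees, extend the lift periodically and use it to correct $p$. This does not change the isomorphism class of the periodic complex $\cone(p)$.
\end{proof}

\subsection{Proof of b)}\label{ss:partb}
Take $r=3$ in lemma~\ref{ss:sequence} and put
\[
\cu_i=\{X\in\ch\mid\ch(X,E_j)=0\text{ for all }j<i\},\qquad
\cv_i=\{Y\in\ch\mid\ch(\cu_{i+1},Y)=0\}.
\]
Both classes are closed under extensions, and $\cv_i$ is closed under subobjects. We have $\tau\cu_i=\cu_{i+3}$, $\tau\cv_i=\cv_{i+3}$, $\cv_i\subset\cv_{i+1}$ and $\cw_{i,i}\subset\cu_i\cap\cv_i$.

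Let $V$ be a distinguished complex and let $Z^i$ be the cycles of $\overline V$. We have to show that $V$ is good. We will link it by two triangles to a complex to which lemma~\ref{ss:heart} applies.

{\em First step: A cover of $\overline V$.} By \eqref{eq:BK}, after replacing $V$ with $S^nV$ for $n\gg0$, we may assume that $V^i$ and $Z^i$ are modules lying in $\cu_i$ for $i=0,1,2$. By lemma~\ref{ss:covers}, there are exact sequences
\[
0\to K^i\to N^i\to V^i\to0\quad\text{with }K^i,N^i\in\cu_i\cap\cv_i
\]
for these $i$. We extend them periodically to all $i\in\Z$. They yield an exact sequence of periodic complexes over $\ch$
\[
0\to W\to P\to\overline V\to0,
\]
where $P$ is the contractible complex with $P^i=N^i\oplus N^{i-1}$. Both $P^i$ and $W^i$ lie in $\cv_i$. The object of cycles $Z^{i+1}(W)$ is a subobject of $N^i$ and an extension of $Z^i$ by $K^i$. So it lies in $\cu_i\cap\cv_i$, and
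\begin{equation}\label{eq:narrow}
\ch(Z^{i+1}(W),Z^i(W))=0\quad\text{for all }i.
\end{equation}
Let $g:\wh V\to L$ be the cokernel of $\wh P\to\wh V$. The functor $L^i$ is effaceable. It is a subquotient of $\Ext^1(?,K^i)=D\ch(K^i,\tau?)$, so that
\begin{equation}\label{eq:support}
L^i\text{ vanishes on }\cv_{i-4}.
\end{equation}

{\em Second step: Two triangles.} Let $A\subset L$ be the subcomplex of cycles and $B=L/A$. Both have zero differential. Apply lemma~\ref{ss:effaceable} to the composition $b:\wh V\to L\to B$. We obtain a triangle
\[
V_1\xrightarrow{\iota}V\xrightarrow{p}R(B)\to V_1[1],
\]
where $V_1$ is the cocone of $p$ and is distinguished. Let $L_1$ be the cocone of $L\to B$. The pair $(g,q)$ induces a periodic morphism $\wh V_1\to L_1$. The quotient $L_1/A$ is the cocone of the identity of $B$, and $\wh V_1$ has projective terms. So this morphism is homotopic to a periodic morphism $\wh V_1\to A$. A second application of lemma~\ref{ss:effaceable} yields a triangle
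\[
V_2\to V_1\to R(A)\to V_2[1].
\]
In the derived category of $\mod\ch$, the complex $\wh V_2$ is the cocone of $\wh V_1\to L_1$. Since $q$ is a quasi-isomorphism, this is the cocone of $g$, which is $\wh P/\wh W\cong\wh W[1]$. Since $\mod\ch$ has finite global dimension, it follows that $\overline V_2$ is homotopy equivalent to $W[1]$.

{\em Third step: $V_2$ and $V_1$ are good.} After removing a contractible summand from $V_2$, we may assume that its differential lies in the radical. Then $\overline V_2$ is a direct summand of $W[1]$. By \eqref{eq:narrow} and lemma~\ref{ss:heart}, the complex $V_2$ is good. By \eqref{eq:adj}, the space $\ck(V_2,R(A)[5])$ is a subquotient of the sum of the $A^i(W^{i-4})$. So it vanishes by \eqref{eq:support}. By duality, we have $\ck(R(A),V_2)=0$. Now \eqref{eq:flash} shows that $V_1$ is good.

{\em Fourth step: $V$ is good.} By \eqref{eq:flash}, we have $\eta_V=\iota tp$ for some $t$. Let $\varphi:V\to V[5]$ be any morphism of complexes. By \eqref{eq:support}, we have $L^{i+5}(P^i)=0$. So $\wh\varphi$ induces a morphism $L\to L[5]$ and hence a morphism $B\to B[5]$. In other words, $b[5]\wh\varphi$ factors through $b$. But $b\wh\iota=q\wh p\,\wh\iota$ is null-homotopic. By \eqref{eq:adj}, we obtain $p[5]\varphi\iota=0$ in $\ck$. Therefore
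\[
\tr(\varphi\eta_V)=\tr(\varphi\iota tp)=\tr(p[5]\varphi\iota t)=0.
\]
Since $\varphi$ is arbitrary, we have $\eta_V=0$. This proves b).

\subsection{A second triangulation in characteristic $2$}\label{ss:exotic}
Let $Q$ be extended Dynkin and $k$ of characteristic $2$, so that there are no signs. By \cite{GL}, we have $\cd\cong\cd^b(\coh\mathbb X)$ for a weighted projective line $\mathbb X$ whose weight type $(p_1,p_2,p_3)$ is $(1,p,q)$, $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The functor $\tau$ is the twist by $\vec\omega=\vec c-\vec x_1-\vec x_2-\vec x_3$, where $p_i\vec x_i=\vec c$. We now use the description \eqref{eq:split} of $\cc$ with $\ch=\coh\mathbb X$. On $\cc$, we have $S\cong\tau$.

In each case, $\sum_i\lfloor12/p_i\rfloor\geq12$. So $\mathcal O(-12\vec\omega)$ has a non zero section. It defines a natural transformation $\rho:S^{12}\to\mathrm{id}$ on $\cc$ and, termwise, on $\ck$.

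For a complex $V$ with differential $d=d_0+d_1$, the component $d_1$ is a morphism of complexes $e_V:V\to V[1]$. For a morphism of complexes $u$, we have $d_1u+ud_1=du_1+u_1d$. So $e$ is a natural transformation on $\ck$. Both $e$ and $\rho$ are filtered and commute with the shift. So the same holds for
\[
z=e\,\rho\,\delta^{-12}:V\to V[-35].
\]

Additivity, applied to $V\to\cone(1_V)\to V[1]$, shows that $\tr$ is invariant under the shift. So we may omit shifts from the notation. Then $\tr$ is a symmetric trace of degree $5$ on the graded category associated with $\ck$, and $z$ is central. For $\varphi:V\to V[5]$, define
\[
w(\varphi)=\tr(z\varphi^8)^{1/8}.
\]
The function $w$ is $k$-linear. Indeed, under cyclic rotation, the mixed words in $(\varphi+\psi)^8$ fall into orbits of even length, and $\tr(z\,?)$ is constant on each orbit. Like $\tr$, the function $w$ is invariant under the shift, additive on termwise split sequences, and satisfies $w(\psi u)=w(u\psi)$. By duality, there is a unique $\eta_V\in\ck(V,V)$ such that
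\[
\tr(\eta_V\varphi)=w(\varphi)\quad\text{for all }\varphi:V\to V[5],
\]
and $\eta$ is a natural transformation commuting with the shift.

\begin{lemma}
The transformation $\eta$ is filtered and $\eta^2=0$. Thus $\delta'=(1+\eta)\delta$ defines a triangulation of $(\cc,S)$.
\end{lemma}

\begin{proof}
Let $U\xrightarrow{\iota}V\xrightarrow{p}W$ be termwise split exact. Since $\eta$ commutes with the connecting morphism, there is an endomorphism $a$ of the complex $V$ which respects $U$ and induces $\eta_U$ and $\eta_W$. If $\varphi:V\to V[5]$ satisfies $p\varphi\iota=0$ in $\ck$, it has a representative respecting $U$. Then
\[
\tr(a\varphi)=w(\varphi_U)+w(\varphi_W)=w(\varphi)=\tr(\eta_V\varphi).
\]
By duality, we have $\eta_V=a+\iota tp$ for some $t:W\to U$. So $\eta$ is filtered.

Suppose that $V$ comes from a triangle of $\cd$. Write its terms as sums of objects $F^nX$ with $X\in\ch$. Multiplication by $n$ on these summands is a homotopy from $e_V$ to $0$. So $\eta_V=0$.

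Now let $f:X\to Y$ be any morphism of $\cc$ and $h:W\to X$ its cocone. The summation map $Y^2\to Y$ induces an exact sequence
\[
0\to I(f_1h)\to I\big((f_0,f_1):X\to Y^2\big)\to I(f)\to0.
\]
The morphisms $f_1h=f_1h_0$ and $(f_0,f_1)$ come from $\cd$. So each $V\in\ck$ lies in a triangle $U\xrightarrow{\iota}V\to W\to U[1]$ with $\eta_U=0$ and $\eta_W=0$. By naturality, $\eta_V$ factors through $\iota$ and $\eta_V\iota=0$. Hence $\eta_V^2=0$.
\end{proof}

\subsection{Proof of c)}\label{ss:partc}
Choose an ordinary point $x$ of $\mathbb X$ where the section defining $\rho$ does not vanish. Let $t$ be a local parameter at $x$ and $X=\mathcal O_x/(t^2)$. A local trivialization of $\vec\omega$ identifies $S$ with the identity on the full subcategory of $\cc$ formed by the sheaves supported at $x$. By \eqref{eq:split}, we have
\[
\Lambda=\cc(X,X)=k[t,\eps]/(t^2,\eps^2),
\]
where $\eps$ generates $\Ext^1(X,X)$. The element $\rho_X\in\Lambda$ is a unit. Since $\lambda$ is non degenerate, we have $\lambda(t\eps)\neq0$.

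For $a,b\in k^*$, put $f=at+b\eps$. We have $f^2=0$. Let $V_f$ be the complex with all terms equal to $X$ and all differentials equal to $f$. It lies in $\ck$. Indeed, let $U$ be an indecomposable sheaf. If $U$ is not the simple sheaf at $x$, both summands of $\cc(U,X)$ in \eqref{eq:split} are free over $k[t]/(t^2)$, and $f$ acts by a triangular matrix with diagonal entries $at$. If $U$ is the simple sheaf at $x$, both summands are one-dimensional, $t$ annihilates them and $\eps$ maps the first one onto the second. In both cases, $\cc(U,V_f)$ is acyclic.

The graded endomorphism ring of $V_f$ in $\ck$ is $(\Lambda/f\Lambda)[u,u^{-1}]$, where $u:V_f\to V_f[1]$ has identity components. At $V_f$, write $\delta=\mu_fu^3$, $\delta'=\mu'_fu^3$ and $\eta=\eta_f$, with coefficients in $\Lambda/f\Lambda\cong k[t]/(t^2)$. Then
\[
z=b\eps\,\rho_X\,\mu_f^{-12}u^{-35}\quad\text{and}\quad\tr(yu^5)=\lambda(y\mu_f^{-2}f)\quad\text{for }y\in\Lambda/f\Lambda.
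\]
Taking $\varphi=\mu_f^2u^5$ in the definition of $\eta$, we find
\begin{equation}\label{eq:root}
\lambda(\eta_ff)^8=\lambda(b\eps\,\rho_X\,\mu_f^2f)=\gamma\,ab\,\mu_f(0)^2,
\end{equation}
where $\mu_f(0)\neq0$ is the constant term of $\mu_f$ and $\gamma\in k^*$ is independent of $a$ and $b$.

The triangle over $f$ is $(f,f,\mu_f^{-1}f)$ for $\delta$, and similarly for $\delta'$. In an algebraic triangulated category, the Massey product of the three morphisms of a triangle, computed in a dg enhancement, contains the identity, cf.~\cite{BK}. So $\mu_f$ is the Massey product $\langle f,f,f\rangle$, whose indeterminacy is $f\Lambda$. This product is represented by $m_3(f,f,f)$, where $m_3$ is the ternary operation of a minimal $A_\infty$-model. Since $m_3$ is $k$-trilinear, the coordinates of $\mu_f$ are rational functions of $a$ and $b$.

Suppose that the triangulation defined by $\delta'$ is algebraic as well. Then $\mu'_f$ and $\eta_f=\mu'_f\mu_f^{-1}-1$ also depend rationally on $a$ and $b$. By \eqref{eq:root}, it follows that $ab$ is a square in the field of rational functions $k(a,b)$. This contradiction proves c).

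\section{Higher cluster categories}\label{s:higher}

\subsection{Statement}
Let $d\geq3$. Let $\cc$ be a $d$-Calabi-Yau triangulated category over the algebraically closed field $k$, with finite-dimensional morphism spaces and split idempotents. Let $T$ be a $d$-cluster tilting object, so that $\add T$ consists of the $X$ with $\cc(T,S^iX)=0$ for $0<i<d$. Suppose that $H=\End(T)$ is the path algebra of a quiver $Q$. Put $F=\nu^{-1}S^d$ and let $\cc_Q^{(d)}=\cd/F$ be the $d$-cluster category. For algebraic $\cc$, the following conclusions are contained in \cite[4.2]{KR08}.

\begin{theorem}
Suppose that $\cc(T,S^{-i}T)=0$ for $1\leq i\leq d-2$. Then there is an equivalence $G:\cc_Q^{(d)}\to\cc$ commuting with $S$ such that $G\pi$ is a triangle functor taking $H$ to $T$. If $Q$ is wild, then $G$ is a triangle equivalence.
\end{theorem}

\subsection{Proof}
Define $M$, $J$ and $\cc_0$ as in section~\ref{ss:lifting}. By considering the cocone of a right $\add T$-approximation, one sees that $X$ is the cone over a morphism of $\add T$ iff $MS^iX=0$ for $1\leq i\leq d-2$. So these cones form an extension closed class, which contains $S^dT$. The hypothesis also gives
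\begin{equation}\label{eq:neg}
MS^{-i}Y=0\quad\text{for }Y\in\cc_0\text{ and }1\leq i\leq d-2.
\end{equation}
By \eqref{eq:ext}, the ideal $J$ vanishes on $\cc_0$ and $M:\cc_0\to\mod H$ is an equivalence. So lemma~\ref{ss:lifting} holds trivially. The construction of section~\ref{ss:equivalence}, with $S^d$ in place of $S^2$, yields $G$.

The indecomposables of $\cc_Q^{(d)}$ are the $S^jX$ with $X$ a module and $0\leq j\leq d-2$, and the $S^{d-1}P$ with $P$ projective. The functor $G$ is bijective on the morphisms from $H$ to $S^jH$ for $0\leq j\leq d-1$. So it is fully faithful by the same argument as before.

By \cite[5.5]{KR07}, each object of $\cc$ is obtained from an object of $\add T$ by successively taking cones over morphisms with source in $\add S^jT$, for $j=0,\ldots,d-2$. By induction, the target of the morphism with index $j$ is a sum of objects of $\add S^jT$ and of the $S^i\cc_0$ with $0\leq i<j$. Indeed, by \eqref{eq:neg}, the morphism only has a component in $\add S^jT$, and the cone over this component is a sum of objects of $S^j\cc_0$ and $\add S^{j+1}T$. So $G$ is essentially surjective. Sections~\ref{ss:heller} and \ref{ss:parta} apply with $S^2$ replaced by $S^d$ and $[5]$ by $[3d-1]$. They show that $G\pi$ is a triangle functor.

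Let $Q$ be connected and wild, and put $m=d-1$. In sections~\ref{ss:heart} to \ref{ss:partb}, replace $\ch$ by the product $\ch'$ of the abelian categories $S^j\ch$, $0\leq j<m$. The suspension permutes the factors cyclically and $S^m\cong\tau$. The second summand in \eqref{eq:split} becomes $\Ext^1_{\ch'}(X,S^{-1}Y)$, and acyclicity is tested with the objects $S^jE_i$. The morphism $\tilde f$ of lemma~\ref{ss:heart} still comes from $\cd$: number the copies of $X$ and $Y$ by $n=0,1,2$, and lift the $j$-th factor of the $n$-th copy to $S^l\ch$, where $l\equiv j$ modulo $m$ and $n\leq l<n+m$. Section~\ref{ss:effaceable} is unchanged.

Finally, take $r=3m$ and replace $\cu_i$ and $\cv_i$ by the products of the $S^j\cu_{i-3j}$ and of the $S^j\cv_{i-3j}$, $0\leq j<m$. Then $S$ raises the index by $3$ and $\tau$ raises it by $3m$. The covers are chosen in each factor, and \eqref{eq:support} now says that $L^i$ vanishes on $\cv_{i-3m-1}$. Since $3d-1=3m+2$, the third and fourth steps of section~\ref{ss:partb} require the vanishing of $L^i(W^{i-3m-1})$ and of $L^{i+3m+2}(P^i)$. Both hold, so $G$ is a triangle equivalence.

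\end{document}
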